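# Finite size effects in large quantum quenches: a sublinear threshold for the absence of thermalization in the one-dimensional Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite Bose-Hubbard chains keep non-thermal correlations after a large interaction quench. Degenerate perturbation theory explains this only when the final interaction $U$, in units of the hopping, far exceeds the number of bosons $N$, so that the Mott lobes of the spectrum are separated. We prove that the effect persists at infinite time for $U\ge CN/\sqrt{\ln N}$, outside a set of values of $U$ of measure at most $e^{-N}$. The proof needs no occupancy cutoff and no assumption on level statistics. At any filling, and from the ground state at any initial repulsion, the nearest-neighbor correlation stays positive in the diagonal ensemble, while it tends to zero in the canonical and microcanonical ones. Since $U/N$ may tend to zero, a diverging number of lobes can overlap. In that regime we obtain, at unit filling, eigenstates with the same energy per particle whose correlations fill an interval. Our bound on the threshold is one-sided.

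---

A large non-integrable system is expected to thermalize after a quench, and the usual explanation is the eigenstate thermalization hypothesis (ETH) [1]. The one-dimensional Bose-Hubbard model is a long-standing test of this expectation. Kollath, Läuchli and Altman [2] found numerically that, after a quench from the superfluid to a large repulsion $U$, the one-body correlations settle far from their thermal values. Exact diagonalization then showed that the initial state puts large weights on atypical eigenstates [3,4]. Roux [5] traced this behavior to the atomic limit, where the spectrum splits into degenerate Mott lobes. He suggested that the mechanism could operate above a critical quench amplitude $\lambda_c(N)$, and left open its dependence on the number of bosons $N$.

The atomic limit by itself gives only a linear bound. The hopping broadens each lobe by an amount of order $N$, so degenerate perturbation theory requires $U\gg N$. In that regime the kinetic energy of an eigenstate is still determined by its total energy. The real question arises when the lobes overlap. Russomanno, Fava and Fazio [6] reported non-ergodic behavior in this situation, on fewer than twelve sites.

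The rigorous results closest to this problem concern finite times. For bounded local interactions, prethermalization theorems give a plateau that lasts for a time exponential in $U$ [7–9]. For bosons, slow transport has been proved at large density [10]. Neither result determines the diagonal ensemble. On the heuristic side, Morningstar, Huse and Khemani [11] compared golden-rule matrix elements with level spacings. They argued that $N$ driven spins stop heating at a frequency of order $N$, or $N/\ln N$ in one dimension.

Here we prove that
$$\lambda_c(N)=O\big(N/\sqrt{\ln N}\big)$$
for the untruncated model, up to an exponentially small set of couplings. To our knowledge this is the first proof of non-thermalization after this quench at infinite time with $U/N\to0$. With an occupancy cutoff, our operator estimate holds down to the scale $N/\ln N$ anticipated in Ref. [11].

Several ingredients are borrowed. We use the rotating frame of Ref. [12] and the truncated Magnus expansion of Ref. [8]. The logarithmic slowing of operator growth in bounded chains is known [13]. Yin, Nandkishore and Lucas [14] proved eigenstate localization in models built from error-correcting codes, by making tunneling weaker than a generic detuning, and our strategy is in the same spirit. The main new estimate is a commutator bound that retains a logarithmic gain for unbounded occupations.

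Section I fixes the notation. Section II proves the bound on the threshold. Section III applies it to the quench, the statistical ensembles and the ETH.

## I. MODEL AND TIME-AVERAGED OBSERVABLES

### A. The one-dimensional Bose-Hubbard model

We put $N=\nu L$ bosons on a ring of $L\ge3$ sites, at fixed filling $\nu>0$. With the hopping as unit of energy,
$$H=UD-K,\qquad D=\tfrac12\sum_j n_j(n_j-1),\qquad K=\sum_j h_j,$$
where $h_j=b_{j+1}^\dagger b_j+b_j^\dagger b_{j+1}$. The operator $h_j$ commutes with $n_j+n_{j+1}$, and $|h_j|\le n_j+n_{j+1}$. Hence $\|K\|\le2N$. The Hilbert space has dimension $M\le2^{N+L}$.

The spectrum of $D$ consists of integers, and its eigenspaces are the Mott lobes. The quench is $U_i\to U$, with amplitude $\lambda=(U-U_i)/2$. In a state $\sigma$, the nearest-neighbor correlation is $g_1(\sigma)=\mathrm{Tr}[\sigma K]/2L$.

The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on fixed parameters such as $\nu$ and $U_i$. They never depend on $N$, on $U$, or on the order of an expansion.

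### B. The time-averaged hopping and its resonant part

Let $\Pi_a$ be the projectors on the distinct eigenvalues $E_a$ of $H$. The infinite-time average of $K$ is
$$\bar K=\sum_a\Pi_aK\Pi_a .$$
For an initial state $\psi$ with time-averaged density matrix $\bar\rho$, one has $\mathrm{Tr}[\bar\rho K]=\langle\psi|\bar K|\psi\rangle$. Degeneracies are allowed throughout.

The operator $K(s)=e^{iUDs}Ke^{-iUDs}$ has period $T=2\pi/U$. Its mean is the part of the hopping that stays within a lobe,
$$K_0=\frac1T\int_0^TK(s)\,ds=\sum_j\big(b_{j+1}^\dagger\,\delta_{n_j,n_{j+1}}\,b_j+\text{h.c.}\big).\tag{1}$$

Finally, we fix $\kappa\ge1$ and let $P$ be the spectral projector on $H\le\kappa UN$. Since $UD=H+K$, for $U\ge2$ we have
$$\Big\|P\sum_jn_j^2\,P\Big\|=\|P(2D+N)P\|\le5\kappa N.\tag{2}$$

## II. A BOUND ON THE CRITICAL QUENCH AMPLITUDE

**Theorem 1.** *For each $N\ge6$ there is a set $\mathcal E_N\subset\mathbb R$ of Lebesgue measure at most $e^{-N}$, independent of $\kappa$, with the following property. If $U\ge C_0N/\sqrt{\ln N}$ and $U\notin\mathcal E_N$, then*
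$$\|P(\bar K-K_0)P\|\le CN/U.\tag{3}$$
*The constants $C_0$ and $C$ depend only on $\nu$ and $\kappa$.*

*For the model with a fixed cutoff $n_j\le N_{\max}$, the same holds with $P$ replaced by the identity and the threshold replaced by $C_0N/\ln N$. The constants then depend on $\nu$ and $N_{\max}$.*

We first show that the plateau lasts for a time $e^{AN}$, with $A$ as large as we wish. We then show that, for most $U$, an average over such a time already reproduces $\bar K$.

### A. Nested commutators of the hopping

Define
$$\mathcal C_k(s_1,\dots,s_k)=[K(s_k),[\dots,[K(s_2),K(s_1)]\dots]],\qquad \mu_k=\sup_{s_1,\dots,s_k}\|P\mathcal C_kP\| .$$

**Lemma 1.** *There is $c_1\ge1$ such that, for $N\ge6$, $U\ge\sqrt N$ and $2\le k\le N$,*
$$\mu_k\le c_1N\Big(c_1\sqrt{Nk/\ln k}\Big)^{k-2}.\tag{4}$$
*With a cutoff and $P=1$, one has $\mu_k\le c_1N(c_1k/\ln k)^{k-2}$ for every $U$.*

*Growth of the support* – Expand each $K(s_r)$ into the two-site operators $h_j(s_r)$. A term vanishes unless each bond shares a site with an earlier one, so the bonds used always form an arc. After the first bond, each step reuses a bond of the current arc, extends it to the left, or extends it to the right. If only one bond of the ring is unused, we count it as a right extension.

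Fix the first bond and one of the at most $3^{k-1}$ sequences of these choices, and sum over the reused bonds. Expanding the commutators gives $2^{k-1}$ products of $k$ factors. Let the final arc have $\ell\le\min(k,L)$ bonds, and let $X$ be its set of at most $\ell+1$ sites. In each product:

- $\ell$ factors are single operators $h_j(s_r)$, one for each bond of the arc;
- each of the other $k-\ell$ factors is a sum of $h_j(s_r)$ over part of the arc.

All factors conserve $N_X=\sum_{i\in X}n_i$.

We will use the inequality
$$\ell^{-\ell}\max(\ell,k/\ln k)^p\le(k/\ln k)^p,\qquad 0\le p\le k.\tag{5}$$
It is trivial for $\ell\le k/\ln k$. Otherwise write $\ell=yk/\ln k$ with $y>1$. Then $\ell\ge\sqrt k$, so $\ell^{-\ell}\le e^{-yk/2}$, and $y^pe^{-yk/2}\le(ye^{-y/2})^k\le1$.

With a cutoff, each product has norm at most $(2N_{\max})^k\ell^{k-\ell}$. Summing the at most $6^kL$ products, and using $\ell^2\le k^2$ and (5) with $p=k-2$, proves the second claim. We turn to unbounded occupations.

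*Counting paths* – Label the bosons, so that the Hilbert space is the symmetric subspace of $\ell^2(\mathbb Z_L^N)$. In the position basis, each factor moves one particle across one bond with an amplitude of modulus one. By the Schur test, the norm of a product on the sector $N_X=m$ is at most the largest number of paths that the product, or its adjoint, generates from one configuration.

That number is at most the maximum, over paths, of the product of the numbers of options met along the path. To see this, choose each step uniformly at random; the probabilities of the complete paths sum to at most one.

A summed factor offers at most $2m$ options. The factor $h_j$ offers $n_j+n_{j+1}$ options, evaluated when it acts. Let $n_i^*$ be the largest occupation of site $i$ along the path. Each hop raises one occupation by one, so $\sum_{i\in X}n_i^*\le m+k$. By the inequality of arithmetic and geometric means, the $\ell$ single-bond factors together contribute at most $[2(m+k)/\ell]^\ell$. The norm is therefore at most
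$$(2m)^{k-\ell}\Big[\frac{2(m+k)}{\ell}\Big]^\ell\le(2e)^k\,\ell^{-\ell}(m+\ell)^k .$$
Here we used $m+k\le(m+\ell)k/\ell$ and $(k/\ell)^\ell\le e^k$.

As the first bond runs over the ring, $X$ runs over $L$ translates. The Cauchy-Schwarz inequality gives
$$\mu_k\le(12e)^k\max_\ell\ \ell^{-\ell}\Big\|P\sum_X(N_X+\ell)^kP\Big\| .\tag{6}$$

*Occupation of an arc* – Let $\chi_m$ project on $N_X\ge m$, and let $m_0=\lceil5\sqrt{\kappa N\ell}\,\rceil$. We have $2D+N\ge N_X^2/2\ell$. Hence, for $m\ge m_0$, the operator $A=\chi_mH\chi_m$ is at least $4\kappa UN$ on the range of $\chi_m$. The operator $B=PHP$ is at most $\kappa UN$ on the range of $P$.

One hop changes $N_X$ by at most one, so $Y=\chi_mP$ obeys
$$AY-YB=\chi_mK(1-\chi_m)\chi_{m-1}P .$$
The solution is $Y=\int_0^\infty e^{-tA}(AY-YB)e^{tB}dt$. Therefore $\|\chi_mP\|\le U^{-1}\|\chi_{m-1}P\|$, and
$$\|\chi_{m_0+r}P\|\le U^{-r-1},\qquad r\ge0 .$$

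Put $\Lambda=m_0+\ell+k/\ln U$. Then $(m_0+\ell+r)^k\le\Lambda^ke^{kr/\Lambda}\le\Lambda^kU^r$. Treating $N_X<m_0$ and $N_X\ge m_0$ separately gives
$$P(N_X+\ell)^kP\le\Lambda^{k-2}P(N_X+\ell)^2P+2\Lambda^kU^{-2}.$$
Now sum over translates, using $\sum_XN_X^2\le4\ell^2\sum_jn_j^2$, Eq. (2) and $U^2\ge N$. The norm in (6) is then at most $CN\ell^2\Lambda^{k-2}+C\Lambda^k$.

We have $\ell\le\sqrt{N\ell/\nu}$. Since $k\le N$, we also have $k/\ln U\le2\sqrt{Nk/\ln k}$. Thus
$$\Lambda\le C\sqrt{N\max(\ell,k/\ln k)}\le C\sqrt{Nk},$$
and the norm in (6) is at most $CNk^2\Lambda^{k-2}$. Inequality (5) with $p=(k-2)/2$ now yields (4). ∎

### B. Lifetime of the plateau

Let $F=e^{-iHT}$, and let $K_T=T^{-1}\int_0^Te^{iHs}Ke^{-iHs}ds$ be the average of $K$ over one period.

**Lemma 2.** *Under the hypotheses of Lemma 1, let $3\le n\le N$. Set $\theta=c_1T\sqrt{Nn/\ln n}$, or $\theta=c_1Tn/\ln n$ with a cutoff. If $\theta\le1/2$, then for every integer $j\ge0$,*
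$$\|P(F^{-j}K_TF^j-K_0)P\|\le c_1NT\,(5+2j\theta^{n-2}).\tag{7}$$

*Proof* – Let $W_z(s)$ solve $\partial_sW_z=izK(s)W_z$ with $W_z(0)=1$. Then $W(s):=W_1(s)=e^{iUDs}e^{-iHs}$, and $W(T)=F$. Conjugation by $e^{iUDs}$ only shifts the arguments of $\mathcal C_k$, and $P$ commutes with $H$. Hence $\|PW(s)^\dagger\mathcal C_kW(s)P\|\le\mu_k$.

We use the explicit form of the Magnus expansion [15], also quoted in Ref. [8]. For small $z$, one has $W_z(T)=\exp(iT\sum_kz^kQ_k)$, where $Q_1=K_0$ and
$$Q_k=\frac1T\sum_{\sigma\in S_k}c_\sigma\int_{0\le s_1\le\dots\le s_k\le T}\mathcal C_k(s_{\sigma(1)},\dots,s_{\sigma(k)})\,d^ks,\qquad|c_\sigma|\le1 .$$
So $Q_k$ is an integral of $\mathcal C_k$ with total weight at most $T^{k-1}$.

For any operator $B$, iterating $\partial_s(W^\dagger BW)=-iW^\dagger[K(s),B]W$ gives
$$F^\dagger BF=B+\sum_{j=1}^{m-1}\mathcal M_j(B)+\mathcal R_m(B).$$
Here $\mathcal M_j(B)$ is the integral of $(-i)^j[K(s_j),[\dots,[K(s_1),B]]]$ over $T\ge s_1\ge\dots\ge s_j\ge0$. The remainder $\mathcal R_m(B)$ is the same integral for $j=m$, with the integrand conjugated by $W(s_m)$.

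For small real $z$, $W_z(T)$ commutes with $\sum_kz^kQ_k$. At order $z^p$ this reads $\sum_{k=1}^{p-1}\mathcal M_{p-k}(Q_k)=0$. Set $Q=\sum_{k<n}Q_k$ and expand $F^\dagger Q_kF$ with $m=n-k$. All the terms $\mathcal M_j$ cancel, so
$$\|P(F^\dagger QF-Q)P\|=\Big\|P\sum_{k<n}\mathcal R_{n-k}(Q_k)P\Big\|\le\sum_{k<n}\frac{T^{n-1}\mu_n}{(n-k)!}\le2T^{n-1}\mu_n .$$

Lemma 1 gives $T^{k-1}\mu_k\le c_1NT\theta^{k-2}$ for $2\le k\le n$. Hence $\|P(Q-K_0)P\|\le2c_1NT$. Moreover $K_T=T^{-1}\int_0^TW(s)^\dagger K(s)W(s)\,ds$, so $\|P(K_T-K_0)P\|\le T\mu_2\le c_1NT$.

To obtain (7), replace $K_T$ by $Q$, telescope over the $j$ periods, and replace $Q$ by $K_0$. ∎

### C. From a finite time to the diagonal ensemble

General equilibration estimates need information on small gaps [16], which is unavailable here. We work instead with Kato's adiabatic generator [17],
$$\mathcal A(U)=\sum_a\Pi_a'\,\Pi_a ,$$
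where the prime denotes $d/dU$. The following auxiliary bound is an instance of the classical estimate of the length of an algebraic curve by its degree.

**Lemma 3.** *$\mathcal A$ is defined outside a finite set $Z$, and $\int_{\mathbb R}\|\mathcal A(U)\|\,dU\le M^4$.*

*Proof* – The polynomial $\det(E-UD+K)$ has total degree $M$ in $(U,E)$ and is monic of degree $M$ in $E$. Each irreducible factor therefore has total degree equal to its degree in $E$. Let $\varphi(U,E)$ be the product of the distinct factors, normalized to be monic in $E$, and let $r\le M$ be its degree. It is coprime to $\partial_E\varphi$.

Outside the finite zero set $Z$ of its discriminant, the eigenvalues $E_1<\dots<E_r$ of $H$ are simple roots of $\varphi$. They are smooth in $U$, and
$$\Pi_a=\frac{R(U,E_a)}{\partial_E\varphi(U,E_a)},\qquad R(U,E)=\frac{\varphi(U,H)-\varphi(U,E)}{H-E}.$$
The divided difference $R$ is a matrix polynomial of total degree at most $r-1$.

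Fix a unit vector $v$ and let $f_a=\langle v|\Pi_a|v\rangle\in[0,1]$. Each pair $(a,U)$ with $f_a(U)=y$ gives a distinct common zero of $\varphi$ and $\langle v|R|v\rangle-y\,\partial_E\varphi$. An irreducible factor of $\varphi$ divides the second polynomial for at most one $y$, since otherwise it would divide $\partial_E\varphi$. For all other $y$, Bézout's theorem allows at most $M(M-1)$ common zeros. Integrating this count over $y\in[0,1]$ gives
$$\sum_a\int|f_a'|\,dU\le M(M-1).$$

Now take $v$ uniform on the unit sphere. For Hermitian $B$, the mean of $\langle v|B|v\rangle^2$ is $[\mathrm{Tr}B^2+(\mathrm{Tr}B)^2]/[M(M+1)]$. Since $|\langle v|B|v\rangle|\le\|B\|$, the mean of $|\langle v|B|v\rangle|$ is at least $\|B\|/[M(M+1)]$. Taking $B=\Pi_a'$ gives $\sum_a\int\|\Pi_a'\|\,dU\le M^2(M^2-1)$. ∎

*Proof of Theorem 1* – Define
$$\mathcal E_N=Z\cup\{U:\|\mathcal A(U)\|>e^NM^4\}.$$
By Lemma 3, its measure is at most $e^{-N}$.

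Differentiating $H\Pi_a=E_a\Pi_a$ gives $\Pi_bD\Pi_a=(E_a-E_b)\Pi_b\Pi_a'\Pi_a$ for $a\ne b$. Since $K=UD-H$, it follows that
$$K-\bar K=U[\mathcal A,H].$$
The right side is a time derivative. For $U\notin\mathcal E_N$, the average $K_\tau$ of $K$ over a time $\tau$ therefore satisfies
$$\|K_\tau-\bar K\|\le2Ue^NM^4/\tau .$$
We choose $\tau=mT$ with $m=\lceil U^3e^NM^4\rceil$, which makes this at most $1/U$.

Let $u_N=N/\sqrt{\ln N}$, or $u_N=N/\ln N$ with a cutoff. Apply Lemma 2 with $n=N$, so that $\theta=2\pi c_1u_N/U$. If $U\ge C_0u_N$ with $C_0\ge4\pi c_1$, its hypotheses hold. Using $N-5\ge N/6$, we get
$$m\theta^{N-2}\le2N^3e^N16^{N+L}(2\pi c_1)^{N}C_0^{-N/6}.$$
This is at most one for all $N\ge6$ once $C_0$ is large enough. Averaging (7) over $0\le j<m$ gives $\|P(K_\tau-K_0)P\|\le7c_1NT$, and (3) follows. ∎

Three comments are in order.

- **The plateau never ends.** The operator $\bar K$ is conserved, and $P(K_T-\bar K)P$ has norm at most $CN/U$. The average of $K$ over any single period, however late, is thus within $CN/U$ of $K_0$ on the range of $P$.
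- **Below the threshold.** Lemma 2 has no exceptional set. For $\sqrt N\ll U\lesssim N/\sqrt{\ln N}$, the choice $n\simeq c\,\xi\ln\xi$ with $\xi=U^2/N$ gives a plateau of at least $\exp(c\,\xi\ln\xi)$ periods.
- **Origin of the square root.** At $k=N$, the estimate (6) is dominated by arcs of length about $N/\ln N$ and density about $\sqrt{\ln N}$. Such arcs cost only an energy of order $UN$, and their hopping is enhanced by the density. A cutoff removes them.

## III. DIAGONAL ENSEMBLE AND THERMALIZATION

From now on there is no cutoff. Let $\psi$ be the ground state of $H_i=U_iD-K$, with $U_i\ge0$ fixed, and let $\bar E=\langle\psi|H|\psi\rangle$. We compare $\bar\rho$ with two ensembles.

- The microcanonical state $\rho_M$ is uniform on the eigenstates with $|E_n-\bar E|\le wU$, for any $w$ with $2\sqrt{\nu N}\le w\le N$. The narrowest of these windows is of the order of the energy fluctuations of the quenched condensate.
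- The canonical state is $\rho_B\propto e^{-\beta H}$, with $\mathrm{Tr}[\rho_BH]=\bar E$.

**Theorem 2.** *Let $g_{\rm res}=\langle\psi|K_0|\psi\rangle/2L$. For all large $N$, the following hold.*

*(a) $g_{\rm res}\ge c>0$. For $U_i=0$, $g_{\rm res}\to\nu e^{-2\nu}I_0(2\nu)$, where $I_0$ is the modified Bessel function. At unit filling this limit is about $0.309$.*

*(b) For each $\epsilon>0$ there is $C_\epsilon$ such that $|g_1(\bar\rho)-g_{\rm res}|\le\epsilon$ whenever $U\ge C_\epsilon N/\sqrt{\ln N}$ and $U\notin\mathcal E_N$.*

*(c) For all $U\ge N/\sqrt{\ln N}$,*
$$|g_1(\rho_M)|\le CN^{-1/2}(\ln N)^{3/4},\qquad 0\le g_1(\rho_B)\le C/U .$$

### A. The initial state and the diagonal ensemble

By the Perron-Frobenius theorem, $\psi$ is unique, translation invariant, and positive in the Fock basis. For $U_i=0$ it is the condensate, which maximizes $K$. Using the condensate as a trial state gives, for every $U_i\ge0$,
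$$\langle D\rangle_\psi\le N(N-1)/2L,\qquad\langle n_j^2\rangle_\psi\le\nu^2+\nu .\tag{8}$$

*Local coherence* – Take a segment $S$ of fixed length. For a configuration $\eta$ on $S$, let $\psi_\eta$ be the corresponding component of $\psi$, viewed as a vector on the other sites. Put $p(\eta)=\|\psi_\eta\|^2$. Suppose that $\eta$ has a bounded number of bosons and that $\eta'$ follows from it by one hop inside $S$. We claim that
$$\langle\psi_\eta|\psi_{\eta'}\rangle\ge c\,p(\eta)^2,\qquad p(\eta')\ge c\,p(\eta)^3.\tag{9}$$

Let $E_i$ be the ground-state energy, and let $G_\eta$ be the block of $H_i-E_i$ with configuration $\eta$ on $S$. This matrix is positive definite and has non-positive off-diagonal entries. Hence $G_\eta^{-1}=\int_0^\infty e^{-tG_\eta}dt$ has non-negative entries.

Let $K_S$ be the hopping on the bonds that touch $S$. The eigenvalue equation gives, entry by entry,
$$G_{\eta'}\psi_{\eta'}=(K_S\psi)_{\eta'}\ge\psi_\eta .$$
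It follows that
$$\langle\psi_\eta|\psi_{\eta'}\rangle\ge\langle\psi_\eta|G_{\eta'}^{-1}|\psi_\eta\rangle\ge\frac{p(\eta)^2}{\langle\psi_\eta|G_{\eta'}|\psi_\eta\rangle}.$$
The blocks $G_{\eta'}$ and $G_\eta$ differ by a bounded constant, and $\langle\psi_\eta|G_\eta|\psi_\eta\rangle\le\|K_S\psi\|\le C$ by (8). This proves the first inequality in (9). The second follows by Cauchy-Schwarz.

*Proof of (a)* – Let $q=\lfloor\nu\rfloor$, and choose $|S|\ge3$ with $\nu|S|\ge2(q+2)$. By (8) and the Paley-Zygmund and Markov inequalities, some configuration $\eta$ with a bounded number $m\ge q+2$ of bosons has $p(\eta)\ge c$. Iterating (9), every configuration of $m$ bosons on $S$ has probability at least $c$.

Apply (9) once more to the resonant hop $(1,0,\dots,0,m-1)\to(0,1,\dots,0,m-1)$. All contributions to $\langle K_0\rangle_\psi$ are non-negative, so translation invariance gives $g_{\rm res}\ge c$.

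The configuration $(m,0,\dots,0)$ yields a bound needed later. If $D_{\min}$ is the least eigenvalue of $D$, then
$$\langle D\rangle_\psi-D_{\min}=\tfrac12\sum_j\big\langle(n_j-q)(n_j-q-1)\big\rangle_\psi\ge cL.\tag{10}$$

For the condensate, $b_j\psi$ is $\sqrt\nu$ times the condensate of $N-1$ bosons. By (1), $g_{\rm res}$ is $\nu$ times the probability that $n_j=n_{j+1}$ in the latter state. The two occupations converge to independent Poisson variables of mean $\nu$, which gives the stated limit. ∎

*Proof of (b)* – Since $H+2N\ge0$, Markov's inequality and (8) give $\|(1-P)\psi\|^2\le(\nu+2)/2\kappa$. Also $\|\bar K-K_0\|\le4N$. Theorem 1 therefore gives
$$|g_1(\bar\rho)-g_{\rm res}|\le C(\kappa)/U+4\nu\sqrt{(\nu+2)/2\kappa}.$$
Choose $\kappa$ large, and then $C_\epsilon$ large. ∎

### B. Microcanonical ensemble and the density of states

Both parts of (c) rest on one inequality. Let $\sigma$ be any state, let $\sigma_0$ be a full-rank state diagonal in the Fock basis, and let $S(\sigma\|\sigma_0)$ be their relative entropy. Then
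$$\langle K\rangle_\sigma^2\le36\,S(\sigma\|\sigma_0)\,\Big\langle\sum_jn_j^2\Big\rangle_\sigma .\tag{11}$$

To prove it, split the bonds into at most three families of disjoint bonds. For one family and real $s$, set
$$B=\sum_j\big[sh_j-\tfrac12s^2(n_j+n_{j+1})^2\big].$$
Odd powers of $h_j$ have zero diagonal, and $\cosh y\le e^{y^2/2}$. The diagonal entries of $e^B$ are thus at most one. The Gibbs variational principle and the Golden-Thompson inequality give
$$\langle B\rangle_\sigma\le S(\sigma\|\sigma_0)+\ln\mathrm{Tr}[\sigma_0e^B]\le S(\sigma\|\sigma_0).$$
Hence $s\langle\sum_jh_j\rangle_\sigma\le S(\sigma\|\sigma_0)+s^2\langle\sum_jn_j^2\rangle_\sigma$ for each family. Optimizing over $s$ and adding the families proves (11).

*Counting states* – Let $\Omega$ be the number of eigenstates in the window. Let $I=[a,b]$ be the interval of center $\bar E/U$ and half-width $w-2N/U$, and let $\Omega_0$ be the number of Fock states with $D\in I$. Weyl's inequality gives $\Omega\ge\Omega_0$. For large $N$, Eq. (8) gives
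$$b-a\ge\sqrt{2b}+1,\qquad b\ge D_{\min}+1,\qquad a\le D_{\max},$$
where $D_{\max}$ is the largest eigenvalue of $D$.

If a Fock state has $D>b$, move a boson from a fullest site to an emptiest one. If it has $D<a$, move a boson to a fullest site from another occupied site. Each move shifts $D$ toward $I$ by at least one and at most $\sqrt{2D}+1$, so it cannot jump over $I$.

A Fock state with $r=\lceil\mathrm{dist}(D,I)\rceil$ thus reaches $I$ in at most $r$ moves, and there are at most $L^{2r}\Omega_0$ such states. We take $\sigma_0\propto(2L^2)^{-r}$. Its normalizing sum is at most $2\Omega_0$.

An eigenstate $\psi_n$ in the window obeys $\|(D-E_n/U)\psi_n\|\le2N/U$. It therefore has $\langle r\rangle\le1+4N/U$ and $\langle\sum_jn_j^2\rangle\le CN$. If $\sigma$ is uniform on a fraction $f$ of these eigenstates, then
$$S(\sigma\|\sigma_0)\le\ln(2/f)+(1+4N/U)\ln(2L^2)\le\ln(1/f)+C(\ln N)^{3/2}.$$
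Taking $f=1$ in (11) proves the first part of (c). ∎

The same estimate shows that, for fixed $\epsilon$ and large $N$, the eigenstates with $|g_1|\ge\epsilon$ make up at most a fraction $e^{-c\epsilon^2N}$ of the window. They are rare states in the sense of Ref. [4].

### C. Canonical ensemble and effective temperature

At infinite temperature the energy is $UN(N-1)/(L+1)$. By (8) this exceeds $\bar E$, so $\beta>0$.

The ground-state energy $E_0$ of $H$ is at most $UD_{\min}$. Hence (10) gives $\bar E-E_0\ge cUL-2N$. The entropy of $\rho_B$ lies between $\beta(\bar E-E_0)$ and $\ln M$. It follows that $\beta\le C/U$.

Take $\sigma_0\propto e^{-\beta UD}$. Since $K$ has zero diagonal, Peierls' inequality gives $\mathrm{Tr}\,e^{-\beta H}\ge\mathrm{Tr}\,e^{-\beta UD}$. Therefore
$$0\le S(\rho_B\|\sigma_0)\le\beta\langle K\rangle_{\rho_B}.$$
The energy constraint gives $\langle\sum_jn_j^2\rangle_{\rho_B}\le CN$. Then (11) yields $0\le\langle K\rangle_{\rho_B}\le CN/U$, which completes the proof of Theorem 2. ∎

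### D. Comparison of eigenstates at the same energy

For $U\gg N$, an eigenstate in lobe $d$ has $\langle K\rangle=Ud-E_n+O(N^2/U)$. Its correlation is thus a function of its energy, and the ETH holds for $g_1$ in a narrow enough window. This is no longer true when $U/N\to0$.

**Theorem 3.** *Let $\nu=1$ and fix $0<x\le1/2$. Let $N$ be large, and let $U\le xN/6$ satisfy the conditions of Theorem 1 with $\kappa=1$. For every $g\in[-x/3,x/3]$ there is an eigenstate $\psi_n$ with*
$$|E_n-xUN|\le C\sqrt N,\qquad|g_1(\psi_n)-g|\le U/N+CN^{-1/2}.$$

*Proof* – Put $E=xUN$. Let $d$ be the integer nearest to $(E+2Ng)/U$, and let $y=Ud-E$. Then $|y-2Ng|\le U/2$, $|y|\le3xN/4$, and $d=xN+O(\sqrt{\ln N})$.

Consider two types of four-site blocks, each holding four bosons:
$$\tfrac12\big(|0,1\rangle\pm|1,0\rangle\big)\otimes\big(|1,2\rangle\pm|2,1\rangle\big),\qquad|4,0,0,0\rangle .$$
The first type, with both signs equal, has $D=1$ and $\langle K\rangle=\pm3$. The second has $D=6$ and $\langle K\rangle=0$.

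Choose an integer $p\in[xN/4,\,xN/4+6)$ congruent to $d$ modulo 6. Take $p$ blocks of the first type and $(d-p)/6$ of the second. They occupy $3xN/2+o(N)<L$ sites. Put one boson on each remaining site.

The resulting product state $\phi$ obeys $D\phi=d\phi$, so $K$ and $K_0$ have the same mean in it. Bonds between blocks do not contribute to this mean, and the signs can be chosen to bring it within 3 of $y$. Both variances are $O(N)$, because the occupations are bounded and distant bonds are uncorrelated. Hence
$$\|(H-E)\phi\|+\|(K_0-y)\phi\|\le C\sqrt N .$$
In particular $\|(1-P)\phi\|\le C/(U\sqrt N)$. Theorem 1 then gives $\|(\bar K-y)P\phi\|\le C\sqrt N$.

Expand $P\phi$ in common eigenvectors of the commuting operators $H$ and $\bar K$. At least one of them satisfies $(E_n-E)^2+(\langle K\rangle_n-y)^2\le CN$. ∎

When $U/N\to0$, the values of $g_1$ thus become dense in a fixed interval, within a window of energy per particle of width $O(N^{-1/2})$. The support of their distribution does not shrink, so the strong form of the ETH formulated in Ref. [4] fails in this limit.

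## IV. CONCLUSIONS

The non-thermal regime of the Bose-Hubbard chain does not require gaps between the Mott lobes. Outside an exponentially small set of couplings, it persists forever once $U\ge CN/\sqrt{\ln N}$. Equivalently, the additional crossover line proposed in Ref. [5] grows at least as fast as
$$N_c(\lambda)\ge c\,\lambda\sqrt{\ln\lambda}.$$
The result holds at every filling and for every initial repulsion. It therefore confirms that the equilibrium Mott transition plays no role in this effect.

The gain over the linear scale is asymptotic, and the constants are too large for a comparison with present diagonalizations. The argument is specific to one dimension. We have proved no lower bound on $\lambda_c(N)$, and nothing about the limit $N\to\infty$ at fixed $U$. The golden-rule reasoning of Ref. [11], applied to the dense arcs of Sec. II, suggests that $N/\sqrt{\ln N}$ is the true scale, but this remains a conjecture.
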